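\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\tww}{\operatorname{tww}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\tm}{\operatorname{time}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\C}{\mathcal{C}}

\title{Approximating Twin-Width Parameterized by\\ Treewidth and Rank-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No efficient algorithm is known for finding a contraction sequence whose width is bounded by a function of the twin-width of the input graph. Balab\'an, Ganian and Rocton proposed to study this task under larger parameters, and named treedepth and then treewidth as the goals. We settle the case of treewidth, and more generally that of clique-width and rank-width: given an $n$-vertex graph of rank-width $k$ and twin-width $t$, we compute in time $f(k)\cdot n^{\bigoh(1)}$ a contraction sequence of width $2^{\bigoh(t)}$. The bound on the width does not depend on $k$. Previously, fixed-parameter approximability was known for treedepth, with width triple-exponential in $t$. Our algorithm rests on a structural theorem: for every $\eps>0$, some contraction sequence of width $2^{\bigoh(t)}$ follows a given rank decomposition and keeps only $\eps\log n+\bigoh_{k,\eps}(1)$ vertices in each piece.
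\end{abstract}

\section{Introduction}\label{sec:intro}

Twin-width, introduced by Bonnet, Kim, Thomass\'e and Watrigant~\cite{TW1}, is bounded on classes as different as proper minor-closed classes, map graphs and graphs of bounded rank-width. Its algorithmic theory is built on \emph{contraction sequences}, which play the role that tree decompositions play for treewidth.

For treewidth and rank-width, good decompositions can be found in fixed-parameter time~\cite{Bod,OS}. For twin-width, it is NP-hard to decide whether a sequence of width $4$ exists~\cite{BBD}, and no efficient algorithm is known that turns a graph of twin-width $t$ into a sequence whose width is bounded by any function of $t$. First-order model checking has recently been made independent of such a sequence~\cite{DMT}, but the problem of finding one was left open there as well.

Balab\'an, Ganian and Rocton~\cite{BGR1} proposed a relaxation in which the running time may depend on a larger parameter, while the width of the output must still be bounded in terms of $t$ alone. They achieved width $t+1$ under the feedback edge number, and set treedepth and then treewidth as the next targets. The same authors later obtained width $2t$ under vertex integrity~\cite{BGR2}. Ganian and Rocton~\cite{GR} made that result exact and also reached treedepth, with width triple-exponential in $t$. Treewidth has remained open.

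\paragraph{Contribution.}
We resolve the question for treewidth, and do so under the more general parameter of rank-width. All constants hidden by $\bigoh(\cdot)$ in this paper are absolute.

\begin{theorem}\label{thm:main}
There is an algorithm that, given an $n$-vertex graph $G$ of rank-width $k$, outputs in time $f(k)\cdot n^{\bigoh(1)}$ a contraction sequence of $G$ of width $2^{\bigoh(t)}$, where $t=\max\{1,\tww(G)\}$ and $f$ is an elementary function. The same holds if $k$ is the clique-width or the treewidth of $G$.
\end{theorem}

A sequence of width $2^{k+1}$ can be read off a rank decomposition, but $t$ may be arbitrarily smaller than $k$. The point of Theorem~\ref{thm:main} is that $k$ does not appear in the width. To our knowledge, such a guarantee was not known even for pathwidth and running time $n^{f(k)}$. Table~\ref{tab:results} compares the theorem with earlier work. It improves the treedepth result in both generality and width, while the algorithms for the two most restrictive parameters remain more accurate on their domains.

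\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Parameter & Width of the output & Source\\
\midrule
feedback edge number & $t+1$ & \cite{BGR1,BGR2}\\
vertex integrity & $t$ & \cite{GR}\\
treedepth & $2^{2^{2^{\bigoh(t)}}}$ & \cite{GR}\\
treewidth, clique-width, rank-width & $2^{\bigoh(t)}$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Fixed-parameter algorithms for computing contraction sequences.}\label{tab:results}
\end{table}

The earlier algorithms shrink the input by reduction rules. Ours is a dynamic program over a rank decomposition. It searches for a \emph{$(d,m)$-derivation} (Definition~\ref{def:deriv}): a contraction sequence of width $d$ that is assembled bottom-up from pieces of the decomposition and never has more than $m$ vertices in a piece. Our second result says that a suitable derivation exists.

\begin{theorem}\label{thm:struct}
For all integers $k,t\ge1$ and every rational $\eps>0$ there is an integer $g$, elementary and computable in $k$, $t$ and $1/\eps$, with the following property. If $G$ is an $n$-vertex graph with $\tww(G)\le t$ and $T$ is a rank decomposition of $G$ of width at most $k$, then $G$ has a $(2^{\bigoh(t)},\,\eps\log n+g)$-derivation over $T$. In particular, $G$ has a contraction sequence of width $2^{\bigoh(t)}$ in which every red component has at most $\eps\log n+g$ vertices.
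\end{theorem}

It was known that graphs of bounded rank-width have contraction sequences with small red components~\cite{TW6}, but the red degree of those sequences depends on the rank-width.

\paragraph{Proof Overview and Techniques.}
A $(d,m)$-derivation can be found in time $2^{\bigoh((d+k)m)}\cdot n^{\bigoh(1)}$ (Section~\ref{sec:algo}). Theorem~\ref{thm:main} therefore follows from Theorem~\ref{thm:struct} with $\eps=1/(d+k)$.

To prove Theorem~\ref{thm:struct}, we order the vertices according to an optimal contraction sequence and build the derivation top-down. We maintain a division of the order into intervals, each of which interacts with only $\bigoh(t)$ others. Splitting a piece of the decomposition requires new cuts, and we show in Section~\ref{sec:cuts} that the division can be repaired at a bounded amortized cost. Section~\ref{sec:charts} turns divisions into partitions of small red degree. Since every repair restores the same bound, the error does not grow with the depth of the recursion. However, a piece inherits all cuts made above it. This leads to $\bigoh_k(\log n)$ intervals, which gives a polynomial-time algorithm for fixed $k$ but not a fixed-parameter one.

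The main work, in Section~\ref{sec:struct}, is to let a piece inherit only a small fraction of the cuts. A cut can be ignored far from the boundary of the piece, provided that the division becomes coarser gradually, layer by layer. Doing this separately for each split would superimpose many layerings, and the red degree would again depend on $k$. Instead, we group many consecutive splits into a \emph{round} with a single layering. The round is divided into phases, and the cuts are thinned out in the reverse order of their phases. We show that only boundedly many phases are expensive for any one piece, so using many phases makes the inherited fraction arbitrarily small.

Several ingredients adapt known ideas. Corners and the splitting of intervals by neighborhoods come from the grid theorem for twin-width~\cite{TW1}. Our repair procedure splits intervals as in a B-tree~\cite{BM}, and our pieces are the clusters of top trees~\cite{Top}. Gradual merging along layers is used for long subdivisions in~\cite{TW2,BBD} and for dangling paths in~\cite{BGR2}. The plan of making an optimal decomposition compatible with a given one is analogous to the Dealternation Lemma for treewidth~\cite{BP}.

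\section{Preliminaries}\label{sec:prelim}

We write $[i,j]$ for $\{i,\dots,j\}$ and $[j]$ for $[1,j]$. Logarithms are binary. Throughout, $G=(V,E)$ is a graph with $n\ge2$ vertices.

\paragraph{Twin-Width.}
A \emph{trigraph} is a graph whose edges are colored black or red. Let $Q$ be a partition of a set $U\subseteq V$. The trigraph $G/Q$ has the parts of $Q$ as its vertices. Two parts are joined by a black edge if they are complete to each other in $G$, by no edge if they are anticomplete, and by a red edge otherwise. The \emph{red degree} of $Q$ is the largest number of red edges at a vertex of $G/Q$.

A \emph{contraction sequence} is a sequence of partitions of $V$ that starts with the singletons, ends with $\{V\}$, and merges two parts at a time. Its \emph{width} is the largest red degree of its members, and $\tww(G)$ is the least width of a contraction sequence. The definition extends to trigraphs by declaring two parts red whenever there is a red edge between them.

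A partition $Q'$ \emph{$r$-refines} $Q$ if every part of $Q$ is a union of at most $r$ parts of $Q'$. If two parts of a refinement of $Q$ are joined by a red edge, then the parts of $Q$ containing them are equal or joined by a red edge. This gives the following.

\begin{observation}\label{obs:basic}
Let $Q$ and $Q'$ be partitions of the same set, with red degrees $d$ and $d'$.
\begin{enumerate}
\item[(a)] If $Q'$ $r$-refines $Q$, then every partition between $Q'$ and $Q$ has red degree at most $r(d+1)$.
\item[(b)] The common refinement $Q\wedge Q'$ has red degree at most $(d+1)(d'+1)$.
\end{enumerate}
\end{observation}

\paragraph{Rank-Width and Clusters.}
A \emph{rank decomposition} of $G$ is a tree $T$ with leaf set $V$ whose inner nodes have degree $3$. Each edge of $T$ divides $V$ into two sides. The \emph{width} of $T$ is the largest rank, over $\mathrm{GF}(2)$, of the adjacency matrix between two such sides, and the \emph{rank-width} of $G$ is the least width of a rank decomposition. Rank-width is at most the clique-width~\cite{OS} and at most the treewidth plus one~\cite{Oum}. If $G$ has rank-width $k$, a rank decomposition of width at most $3k+1$ can be computed in time $2^{\bigoh(k)}\cdot n^{\bigoh(1)}$~\cite{OS}.

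Fix a rank decomposition $T$ of width at most $k$, and put $\kappa=4^k$. A \emph{cluster} is a non-empty set $U=V\cap V(T')$, where $T'$ is a subtree of $T$ with at most two edges of $T$ leaving it. There are $\bigoh(n^2)$ clusters, among them $V$ and all singletons.

The adjacency matrix between a cluster $U$ and $V\setminus U$ has rank at most $2k$, and hence at most $\kappa$ distinct rows and at most $\kappa$ distinct columns. So $U$ falls into at most $\kappa$ \emph{$U$-classes} according to the neighborhoods outside $U$. Moreover, we can fix a set $S_U\subseteq V\setminus U$ of at most $\kappa$ vertices such that the $U$-class of a vertex is determined by its neighbors in $S_U$. A partition of $U$ is \emph{sealed} if each of its parts lies in a single $U$-class.

\begin{lemma}\label{lem:halve}
Let $U$ be a cluster with $|U|\ge2$ and let $X\subseteq U$. Then $U$ can be partitioned into at most $18$ clusters $U'$, each of which is a singleton or satisfies $|U'|\le|U|/2$ and $|U'\cap X|\le|X|/2$.
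\end{lemma}
\begin{proof}
Let $T'$ be a subtree defining $U$. Mark a centroid of $T'$ with respect to $U$, a centroid with respect to $X$, and the at most two nodes of $T'$ incident to the edges leaving $T'$. Also mark the at most two branching nodes of the smallest subtree containing these nodes. Delete the marked nodes from $T'$. At most two edges of $T$ leave each remaining component, since otherwise it would contain a branching node. Take the clusters defined by the components, together with the marked leaves of $T$ as singletons. Each of the at most six marked nodes accounts for at most three clusters.
\end{proof}

\paragraph{Derivations.}
We now define the objects that our algorithm searches for.

\begin{definition}\label{def:deriv}
Let $U$ be a cluster and let $Q$ be a sealed partition of $U$ with red degree at most $d$ and at most $m$ parts. The pair $(U,Q)$ is \emph{$(d,m)$-derivable} if
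\begin{enumerate}
\item $|U|=1$, or
\item $Q$ is obtained by merging two parts of $Q'$, where $(U,Q')$ is $(d,m)$-derivable, or
\item $U$ is partitioned into clusters $U_1,\dots,U_p$ with $2\le p\le18$, and $Q=Q_1\cup\dots\cup Q_p$, where every $(U_i,Q_i)$ is $(d,m)$-derivable.
\end{enumerate}
A \emph{$(d,m)$-derivation} of $G$ over $T$ is a tree of applications of these rules that yields $(V,\{V\})$.
\end{definition}

There is no red edge between parts of sealed partitions of disjoint clusters. Performing the merges of a derivation bottom-up therefore gives the following.

\begin{observation}\label{obs:deriv}
A $(d,m)$-derivation of $G$ yields a contraction sequence of width at most $d$ whose red components have at most $m$ vertices. For every pair $(U,Q)$ in the derivation, $G/Q$ is an induced subtrigraph of a trigraph of this sequence, and so it has twin-width at most $d$.
\end{observation}

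For example, root $T$ and process it bottom-up, always merging the parts that lie in the same class. This gives a $(2^{k+1},2^{k+1})$-derivation, so $\tww(G)\le2^{k+1}$.

\section{Cutting Up the Adjacency Matrix}\label{sec:cuts}

In Sections~\ref{sec:cuts}--\ref{sec:struct} we fix a contraction sequence of $G$ of width at most $t$, where $t\geq 1$. We number the vertices by $[n]$ so that every part occurring in this sequence is an interval, and we let $A$ be the adjacency matrix of $G$. This order is used only in the proof of Theorem~\ref{thm:struct}; the algorithm does not know it.

A \emph{corner} is a pair $(a,b)\in[n-1]^2$ with $a\ne b$ and
\[A(a,b)-A(a+1,b)\ne A(a,b+1)-A(a+1,b+1).\]
Then $(b,a)$ is also a corner, called the \emph{mate} of $(a,b)$. The \emph{line} consists of all vertices and all corners. It is ordered by placing the corners $(a,b)$ between the vertices $a$ and $a+1$, in increasing order of $b$. The vertex $a$ and the corners $(a,b)$ together form the $a$-th \emph{block}.

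\begin{definition}
A \emph{cut} is a position between two consecutive elements of the line, and a \emph{division} is a set $K$ of cuts. It divides the line into $|K|+1$ \emph{$K$-intervals}. Two $K$-intervals are \emph{linked} if they are equal or if one contains the mate of a corner in the other. We write $\Lk_K(I)$ for the union of the $K$-intervals linked to $I$. The division $K$ is \emph{$b$-sparse} if each $K$-interval is linked to at most $b$ intervals.
\end{definition}

Every division is sparse on average. Bounds of this kind are usually obtained from the Marcus--Tardos theorem~\cite{MT}; see~\cite{TW1,PSZ}. A direct argument gives a constant that is linear in $t$. We put
\[\mu=8t+13\qquad\text{and}\qquad c=32\mu.\]

\begin{lemma}\label{lem:density}
A division with $p$ intervals has at most $\mu p$ ordered pairs of linked intervals.
\end{lemma}
\begin{proof}
For $a\in[n-1]$, let $\tm(a)$ be the index of the contraction that puts $a$ and $a+1$ into a common part, and let $\tm(n)=\infty$. These values are distinct.

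Suppose first that every interval is a union of blocks. We view it as an interval $I$ of $[n]$ and let $\tm(I)$ be the largest time of its elements. Let $(a,b)$ be a corner with $a\in I$, $b\in I'$ and $\tm(I)<\tm(I')$. Right after contraction number $\tm(I)$, the set $I\cup\{\max I+1\}$ lies in a single part $X$. Rows $a$ and $a+1$ differ in column $b$ or $b+1$, so one of $b,b+1$ lies in a part $X'$ that is equal to $X$ or is a red neighbor of $X$. Thus $\min X'-1\le b\le\max X'$. All elements of $X'\setminus\{\max X'\}$ have time at most $\tm(I)$, so $I'$ is not contained in this set. Hence $I'$ contains $\min X'-1$ or $\max X'$. Given $I$, this leaves at most $2(t+1)$ choices for $I'$, and so there are at most $(4t+5)p$ ordered linked pairs.

For a general division $K$, obtain $K'$ by replacing each cut that lies inside a block with the two ends of that block. Then $K'$ has at most $2p$ intervals. We count the pairs $(I,I')$ such that $I'$ contains the mate of a corner in $I$, allowing $I$ and $I'$ to come from different divisions. With $K'$ on both sides there are at most $(4t+5)2p$ such pairs. Now insert the cuts of $K\setminus K'$ one at a time, first on one side and then on the other. Each insertion splits a subinterval of a single block. The mates of the corners in a block appear on the line in the same order as these corners, so each insertion raises the count by at most one. Passing from $K\cup K'$ to $K$ does not raise it. Including the $p$ pairs $(I,I)$, we get at most $(8t+10)p+2p+p$ pairs.
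\end{proof}

\begin{observation}\label{obs:union}
If $K$ is $b$-sparse and $K'$ is $b'$-sparse, then $K\cup K'$ is $(b+b')$-sparse.
\end{observation}
\begin{proof}
List from left to right the $(K\cup K')$-intervals linked to a given one. They lie in at most $b$ intervals of $K$ and at most $b'$ intervals of $K'$. Each move along the list enters a new $K$-interval or a new $K'$-interval.
\end{proof}

Two vertices have the same \emph{$K$-type} if they lie in the same $K$-interval $I$ and have the same neighbors outside $\Lk_K(I)$. We regard types as sets of vertices and write $\Pi_K$ for the partition of $V$ into $K$-types. If $K\subseteq K'$, then $\Pi_{K'}$ refines $\Pi_K$. For $U\subseteq V$, let $\pi(U,K)$ be the number of $K$-types contained in $U$. Put $q=(2c+1)2^{2c+1}$.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item[(a)] If $K$ is $b$-sparse, then each $K$-interval contains at most $2^{b+1}$ types, and $\Pi_K$ has red degree at most $b2^{b+1}$.
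\item[(b)] If $K\subseteq K'$ are both $2c$-sparse, then $\pi(U,K')\le\pi(U,K)+q|K'\setminus K|$ for every $U\subseteq V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The complement of $\Lk_K(I)$ consists of at most $b+1$ intervals $W$ of the line. If $a,a+1\in I$ and $a',a'+1\in W$, then $(a,a')$ is not a corner, because it would lie in $I$ and its mate would lie in $W$. Hence any two rows of the submatrix of $A$ on the vertices of $I$ and $W$ differ by a constant vector. A $0/1$-matrix with this property has at most two distinct rows, so $I$ contains at most $2^{b+1}$ types. If two types lie in intervals that are not linked, then the vertices of each agree on the other, so the types are not joined by a red edge.

(b) A $K$-interval that is not linked to any interval containing a new cut keeps its types. There are at most $2c|K'\setminus K|$ other $K$-intervals, and they contain at most $(2c+1)|K'\setminus K|$ intervals of $K'$. Now apply (a).
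\end{proof}

We need to keep a division sparse while cuts are being inserted. We also need coarser and coarser sparse versions of it.

\begin{definition}
A \emph{tower} is a sequence $\bK=(K^0\supseteq K^1\supseteq\cdots)$ of divisions, only finitely many of which are non-empty. It is \emph{$b$-regular} if, for every $\ell$, the division $K^\ell$ is $b$-sparse and every $K^{\ell+1}$-interval contains at most $b$ intervals of $K^\ell$.
\end{definition}

By Observation~\ref{obs:union}, the levelwise union of two $c$-regular towers is $2c$-regular. To \emph{update} a tower by a set $F$ of cuts, we add $F$ to $K^0$ and then apply the following two operations for as long as possible.
\begin{enumerate}
\item[(A)] If a $K^\ell$-interval is linked to more than $c$ intervals, cut it into two pieces such that the mates of the corners in each piece meet at least $c/2$ intervals of $K^\ell$. Add the new cut to $K^0,\dots,K^\ell$.
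\item[(B)] If $\ell\ge1$ and a $K^\ell$-interval contains more than $c$ intervals of $K^{\ell-1}$, cut it at a cut of $K^{\ell-1}$ into two pieces that each contain at least $c/2$ of them. Add the cut to $K^\ell$.
\end{enumerate}
The cut in (A) exists because every corner has only one mate.

\begin{lemma}\label{lem:update}
Suppose that the empty tower is successively updated by sets of total size at most $x$. Then every update terminates with a $c$-regular tower, and $|K^\ell|\le2^{1-\ell}x$ holds for all $\ell$.
\end{lemma}
\begin{proof}
Consider any point of the process. Let $n_\ell=|K^\ell|$, and let $\alpha_\ell$ and $\beta_\ell$ be the numbers of operations (A) and (B) applied so far at level $\ell$.

The $2\alpha_\ell$ pieces created by (A) at level $\ell$ form a laminar family. Pieces are created in pairs, so every non-minimal member has at least two children. Hence at least $\alpha_\ell$ of the pieces are pairwise disjoint. Each of them is a union of current $K^\ell$-intervals and contributes at least $c/2$ ordered linked pairs. Lemma~\ref{lem:density} gives $\alpha_\ell c/2\le\mu(n_\ell+1)$, and so $\alpha_\ell\le4\mu n_\ell/c=n_\ell/8$; this is trivial when $n_\ell=0$. The same argument for (B) gives $\beta_\ell c/2\le n_{\ell-1}+1$, and so $\beta_\ell\le4n_{\ell-1}/c\le n_{\ell-1}/8$.

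Every cut of $K^\ell$ was added by (A) at a level $j\ge\ell$, or by (B) at level $\ell$, or was inserted directly when $\ell=0$. With $w=\max_\ell2^\ell n_\ell$ we obtain
\[2^\ell n_\ell\le x+\frac w4+\sum_{j\ge\ell}2^{\ell-j}\,\frac w8= x+\frac w2 .\]
Thus $w\le2x$. Each operation increases $\sum_\ell n_\ell\le4x$, so the update terminates.
\end{proof}

A division \emph{pins} a vertex if that vertex forms an interval by itself; this takes at most two cuts. It \emph{pins} a cluster $U$ if it pins every vertex of $S_U$.

The second part of the next statement is the known linear bound on neighborhood complexity~\cite{BFLP}.

\begin{corollary}\label{cor:traces}
\begin{enumerate}
\item[(a)] If $K$ is $b$-sparse and pins the cluster $U$, then the vertices of $U$ of any one $K$-type lie in at most $2^b$ different $U$-classes.
\item[(b)] For every non-empty $X\subseteq V$, the vertices of $G$ have at most $2^{\bigoh(t)}|X|$ distinct neighborhoods in $X$.
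\end{enumerate}
\end{corollary}
\begin{proof}
The vertices of a type in an interval $I$ agree outside $\Lk_K(I)$, and $\Lk_K(I)$ contains at most $b$ pinned vertices. This proves (a). For (b), update the empty tower by the cuts that pin the vertices of $X$. The resulting division $K^0$ has at most $4|X|+1$ intervals. Each of them contains at most $2^{c+1}$ types, and each type has at most $2^c$ neighborhoods in $X$.
\end{proof}

\section{From Divisions to Partitions}\label{sec:charts}

We describe all partitions in our derivation by means of the following notion.

\begin{definition}
A \emph{chart} $\C$ on a cluster $U$ is a partition of $U$ into \emph{cells}, together with a reflexive and symmetric \emph{adjacency} relation on the cells. The \emph{surroundings} of a cell are the union of the cells adjacent to it. The partition $Q(\C)$ of $U$ is obtained by splitting each cell according to the neighborhoods of its vertices outside its surroundings. The \emph{complexity} of $\C$ is the least $\gamma$ such that each cell is adjacent to at most $\gamma$ cells and is split into at most $\gamma$ parts.

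A chart $\C'$ on $U'\subseteq U$ \emph{refines} $\C$ if each cell of $\C'$ lies in a cell of $\C$, and adjacent cells lie in adjacent cells.
\end{definition}

\begin{observation}\label{obs:chart}
If $\C$ has complexity $\gamma$, then $Q(\C)$ is sealed and has red degree at most $\gamma^2$. If $\C'$ refines $\C$, then each part of $Q(\C')$ lies in a part of $Q(\C)$.
\end{observation}
\begin{proof}
The surroundings of a cell are contained in $U$, so $Q(\C)$ is sealed. If two parts lie in non-adjacent cells, then the vertices of each agree on the other, so the parts are not joined by a red edge. Finally, surroundings can only shrink under refinement.
\end{proof}

The \emph{plain chart} of a division $K$ on $U$ has as its cells the non-empty sets $U\cap I$, for $K$-intervals $I$. Two cells are adjacent if their intervals are linked. We write $Q(U,K)$ for its partition. If $K$ is $c$-sparse and pins $U$, then the plain chart has complexity at most $2^{2c+1}$, by Lemma~\ref{lem:types}(a) and Corollary~\ref{cor:traces}(a).

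We assemble the derivation from \emph{steps}. A step leads from pairs $(U_1,Q_1),\dots,(U_p,Q_p)$ to a pair $(U,Q)$, where $1\le p\le18$, the clusters $U_i$ partition the cluster $U$, and
\begin{itemize}
\item $Q$ is sealed and has red degree $2^{\bigoh(t)}$, and
\item $Q_1\cup\dots\cup Q_p$ is a $2^{\bigoh(t)}$-refinement of $Q$.
\end{itemize}
The \emph{size} of the step is $|Q_1|+\dots+|Q_p|$. By Observation~\ref{obs:basic}(a), there is a single $d=2^{\bigoh(t)}$ such that all steps of size at most $m$ used below preserve $(d,m)$-derivability.

\begin{lemma}\label{lem:interp}
Let $\bB$ be a $c$-regular tower such that $B^0$ pins the cluster $U$. Let $Q$ be a sealed partition of $U$ that has red degree $2^{\bigoh(t)}$ and is refined by $Q(U,B^0)$. Then $(U,Q)$ can be reached from $(U,Q(U,B^0))$ by steps of size at most $2^{\bigoh(t)}(|B^0|+1)$.
\end{lemma}
\begin{proof}
Let $Q_\ell$ be the common refinement of $Q$ and the restriction of $\Pi_{B^\ell}$ to $U$. It is sealed, and it has red degree $2^{\bigoh(t)}$ by Observation~\ref{obs:basic}(b) and Lemma~\ref{lem:types}(a). The partition $Q(U,B^0)$ refines $Q_0$ and has at most $2^{2c+1}$ parts in each $B^0$-interval. By regularity, $Q_\ell$ is a $c2^{c+1}$-refinement of $Q_{\ell+1}$. Finally, $Q_\ell=Q$ as soon as $B^\ell=\emptyset$.
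\end{proof}

To \emph{split $U$ with respect to $K$}, we choose one vertex from each $K$-type contained in $U$ and apply Lemma~\ref{lem:halve} to the chosen set. Every resulting piece $U'$ that is not a singleton satisfies
\begin{equation}\label{eq:split}
|U'|\le|U|/2\qquad\text{and}\qquad\pi(U',K)\le\pi(U,K)/2.
\end{equation}
All pieces can be pinned by a total of at most $s=36\kappa$ cuts. We put
\[M_0=8qs\qquad\text{and}\qquad M=\kappa\,2^{M_0}.\]

\section{Establishing Theorem~\ref{thm:struct}}\label{sec:struct}

Halving a cluster $L$ times costs up to $sL$ cuts. The following lemma achieves the same progress while passing only $\eps L$ cuts to each resulting piece.

\begin{lemma}\label{lem:round}
For every $\eps>0$ there are integers $L$ and $g_0$, depending only on $k$, $t$ and $\eps$, with the following property. Let $U_0$ be a cluster, and let $B$ be a $c$-sparse division that pins $U_0$ and satisfies $\pi(U_0,B)\le M_0$. Then $U_0$ can be partitioned into clusters $Y$, called \emph{holes}, and each hole can be given a set $F_Y$ of cuts that pins it, such that:
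\begin{enumerate}
\item[(a)] each hole is a singleton or has at most $2^{-L}|U_0|$ vertices;
\item[(b)] $|F_Y|\le\eps L$ for each hole $Y$;
\item[(c)] for any $c$-regular towers $\bB_Y$ with $B_Y^0\supseteq B\cup F_Y$, the pair $(U_0,Q(U_0,B))$ can be reached from the pairs $(Y,Q(Y,B_Y^0))$ by steps of size at most $2^{\bigoh(t)}(\max_Y|B^0_Y|+g_0)$.
\end{enumerate}
\end{lemma}

We call one application of this lemma a \emph{round}. Subsection~\ref{sub:setup} constructs the holes. Subsection~\ref{sub:zones} arranges the vertices of each hole in layers, and Subsection~\ref{sub:layers} uses these layers to build the steps. Subsection~\ref{sub:together} completes the proofs of Lemma~\ref{lem:round} and Theorem~\ref{thm:struct}.

\subsection{Initial Setup}\label{sub:setup}

Choose, in this order, the least positive integers $\rho$, $J$ and $L$ satisfying
\begin{equation}\label{eq:params}
2^{\rho}\ge\frac{16s}{\eps},\qquad J\ge\frac{16sMc}{\eps},\qquad L\ge\frac{2(2\kappa+2Rz+Mcz)}{\eps},
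\end{equation}
where $R=J\rho$ and $z=(4c)^{2R}M$. Put $N=4sL$. Note that $M$ does not depend on $J$, and that $z$ does not depend on $L$.

\paragraph{The Holes.}
We grow a rooted tree of pairs $(U,\bK)$, starting from $U_0$ and the empty tower. A node $(U,\bK)$ is a leaf, and $U$ is a hole, if $|U|=1$, or if the node has depth at least $L$ and $\pi(U,B\cup K^0)\le M_0$. Otherwise, we split $U$ with respect to $B\cup K^0$, and we update $\bK$ by the at most $s$ cuts that pin all pieces. If $\bK'$ is the updated tower, the children of the node are the pairs $(U',\bK')$ for all pieces $U'$. At every node, $B\cup K^0$ pins $U$. Property (a) of Lemma~\ref{lem:round} follows from~\eqref{eq:split}.

\begin{lemma}\label{lem:depth}
This tree has depth at most $2L$. In particular, there are at most $18^{2L}$ holes.
\end{lemma}
\begin{proof}
Suppose that $(U_i,\bK_i)$, for $i\in[0,2L]$, is a path of non-leaves starting at the root, and let $p_i=\pi(U_i,B\cup K_i^0)$. By~\eqref{eq:split} and Lemma~\ref{lem:types}(b),
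\[p_{i+1}\le p_i/2+q\,|K^0_{i+1}\setminus K_i^0|.\]
Lemma~\ref{lem:update} gives $|K^0_{2L}|\le N$. Summing the inequalities, we get $\sum_{i=1}^{2L}p_i\le p_0+2qN\le(L+1)M_0$. Hence $p_i\le M_0$ for some $i\in[L,2L]$, and that node is a leaf, a contradiction.
\end{proof}

\paragraph{Timelines.}
A single update may add many cuts to one interval, so we slow it down. When $\bK$ is updated to $\bK'$ at a node with cluster $U$, we pass through the towers
\[\bigl(K^\ell\cup (K')^{\ell+\sigma}\bigr)_{\ell\ge0}\]
for decreasing $\sigma$. This sequence starts with $\bK$ for large $\sigma$ and ends with $\bK'$ for $\sigma=0$. Only then do we split $U$.

In this way, the path from the root to a hole $Y$ gives a sequence of towers $\bK_0,\bK_1,\dots,\bK_\theta$, where $\bK_0$ is empty. We call it the \emph{timeline} of $Y$ and its indices \emph{times}. All holes inside a cluster $U$ of the tree have the same timeline up to the time when $U$ is split. By Lemmas~\ref{lem:update} and~\ref{lem:depth}, for all $\tau$ and $\ell$:
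\begin{enumerate}
\item[(T1)] $\bK_\tau$ is $2c$-regular, $K^\ell_\tau\subseteq K^\ell_{\tau+1}$, and every $K^\ell_\tau$-interval contains at most $c$ intervals of $K^\ell_{\tau+1}$;
\item[(T2)] $|K^\ell_\tau|\le2^{-\ell}N$.
\end{enumerate}

Let $\tau_0=0$. For $j\ge1$, let $\tau_j$ be the first time $\tau$ with $|K^0_\tau|>jN/J$, or $\infty$ if there is no such time. Thus $\tau_j=\infty$ for $j\ge J$. The time from $\tau_{j-1}$ to $\tau_j$ is the $j$-th \emph{phase}. For $j\in[0,J]$, put
\[P_j=B\cup K^0_{\min(\tau_j,\theta)},\qquad P=P_J=B\cup K^0_\theta.\]
These divisions depend on $Y$. They are $3c$-sparse and increase with $j$. The stopping rule gives $\pi(Y,P)\le M_0$.

\subsection{Zones of a Hole}\label{sub:zones}

Fix a hole $Y$. The next lemma assigns a number in $[0,R]$ to each element of the line. Vertices with a higher number will later be divided more finely.

\begin{lemma}\label{lem:zones}
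There are a function $\lambda$ from the line to $[0,R]$ and a set of at most $M$ \emph{bad} indices in $[J]$ with the following properties. Write $Z_i=\{x:\lambda(x)\ge i\}$. Let $\hat P_j=P_{j-1}$ if $j$ is bad, and $\hat P_j=P_j$ otherwise.
\begin{enumerate}
\item[(Z1)] For each $i\in[R]$, the \emph{zone} $Z_i$ is a union of at most $z$ intervals of $\hat P_{\lceil i/\rho\rceil}$.
\item[(Z2)] The function $\lambda$ is constant on each $P$-interval, and its values on linked $P$-intervals differ by at most one.
\item[(Z3)] Let $v\in Y$ with $\lambda(v)<R$, and let $D$ be a division with $P_{\lfloor\lambda(v)/\rho\rfloor}\subseteq D\subseteq P$. Let $w_1$ and $w_2$ be vertices of the same $D$-type, each of which lies outside $Y$ or has $\lambda$-value differing from $\lambda(v)$ by at least two. Then $A(v,w_1)=A(v,w_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ consist of one vertex from each $P$-type contained in $Y$, and put $O=(V\setminus Y)\cup H$. Then $|H|\le M_0$, and every $P$-type meets $O$. Partition $Y\setminus H$ into \emph{groups} according to the neighborhoods in $O$. There are at most $\kappa2^{M_0}=M$ groups.

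Call a group $X$ \emph{active} for a division $D$ if there are two vertices of $O$ of the same $D$-type, exactly one of which is adjacent to the vertices of $X$. If these two vertices lie in the $D$-interval $I$, then they agree outside $\Lk_D(I)$, and therefore $X\subseteq\Lk_D(I)$. A group that is inactive for $D$ is also inactive for every superset of $D$.

Let $j(X)$ be the least $j<J$ such that $X$ is inactive for $P_j$, and let $j(X)=J$ if there is no such $j$. Declare an index $j\in[J]$ bad if $j=j(X)$ for some group $X$. In that case $X$ is active for $P_{j-1}=\hat P_j$, so it is covered by at most $3c$ intervals of $\hat P_j$. Note that $\hat P_1\subseteq\dots\subseteq\hat P_J\subseteq P$.

We define the zones from the inside out, starting with $Z_{R+1}=H$. For $i=R,\dots,1$ and $j=\lceil i/\rho\rceil$, consider the $\hat P_j$-intervals that meet $Z_{i+1}$ or meet a group $X$ with $j(X)\rho=i$. Let $Z_i$ be the union of all $\hat P_j$-intervals linked to at least one of them. Let $Z_0$ be the whole line, and let $\lambda(x)$ be the largest $i\le R$ with $x\in Z_i$.

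Let $z_i$ be the number of intervals forming $Z_i$, and let $z_{R+1}=|H|\le M$. The set $Z_{i+1}$ meets at most $z_{i+1}$ intervals of $\hat P_j$, so $z_i\le3c(z_{i+1}+3cM)$. By induction, $z_i\le(4c)^{2(R+1-i)}M\le z$, which proves (Z1). Each zone is a union of $P$-intervals, and the mate of a corner in $Z_{i+1}$ lies in $Z_i$. This proves (Z2).

For (Z3), note that $\lambda=R$ on $H$, so $v$ lies in some group $X$. By construction, $j(X)\rho\le\lambda(v)<R$. Hence $j(X)<J$ and $P_{j(X)}\subseteq D$, so $X$ is inactive for $D$.

For $w\in\{w_1,w_2\}$, choose a vertex $w'\in O$ of the same $P$-type as $w$, taking $w'=w$ if $w\notin Y$. If $w\in Y$, then by (Z2) the $P$-intervals of $v$ and $w$ are not linked. So in both cases $A(v,w)=A(v,w')$. Since $D\subseteq P$, the vertices $w_1'$ and $w_2'$ have the same $D$-type. They lie in $O$ and $X$ is inactive for $D$, so $A(v,w_1')=A(v,w_2')$.
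\end{proof}

From now on, for a vertex $v\in U_0$, we write $\lambda(v)$ for the value assigned to $v$ by the hole that contains $v$.

\subsection{Layered Charts}\label{sub:layers}

\paragraph{The Division of a Layer.}
Consider a time $\tau$ on a timeline, and abbreviate $\bK[j]=\bK_{\min(\tau,\tau_j)}$. For $i=j\rho+e\in[0,R]$ with $0\le e<\rho$, define
\[D_i=B\;\cup\;K[j]^0\;\cup\;K[j+1]^{\rho-e}\;\cup\;K_\tau^\rho.\]
Informally, layer $i$ sees the first $j$ phases in full, phase $j+1$ at a reduced resolution, and the later phases only at level $\rho$.

The divisions $D_i$ depend only on the timeline up to time $\tau$. For $e=0$ the third term is contained in the fourth, so $D_0=B\cup K^\rho_\tau$ and
\[D_0\subseteq D_1\subseteq\dots\subseteq D_R\subseteq B\cup K^0_\tau.\]
By Observation~\ref{obs:union} and (T1), each $D_i$ is $7c$-sparse, and each $D_i$-interval contains at most $2c$ intervals of $D_{i+1}$. Moreover, when $\tau$ increases by one, each $D_i$-interval is divided into at most $3c$ intervals.

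\paragraph{Moments.}
We now run through the round from the top and open the layers one at a time. We keep a cluster $U$, a time $\tau$ and a counter $h$, starting with $(U_0,0,0)$. Let $j(\tau)$ be the least $j\ge1$ with $\tau<\tau_j$. We repeat the following.
\begin{itemize}
\item If $h<\rho\,j(\tau)$, increase $h$ by one.
\item Otherwise, if $U$ is a hole, stop.
\item Otherwise, if $\tau$ is the time at which $U$ is split, continue in each piece with the same $\tau$ and $h$.
\item Otherwise, increase $\tau$ by one.
\end{itemize}
Each triple $(U,\tau,h)$ that is visited is a \emph{moment}. Since $j(\tau)\le J$, we always have $h\le R$. At every moment:
\begin{enumerate}
\item[(M1)] $D_h=B\cup K_\tau^0$, and this division pins $U$;
\item[(M2)] $P_{\lfloor i/\rho\rfloor}\subseteq D_i\subseteq D_h\subseteq P$ for every $i<h$ and every hole contained in $U$.
\end{enumerate}
Indeed, $\tau$ increases only when $h=\rho\,j(\tau)$, and then $\tau<\tau_{h/\rho}$. So $\tau\le\tau_{\lfloor h/\rho\rfloor}$ always holds, which gives (M1). If $i<h\le\rho\,j(\tau)$, then $\lfloor i/\rho\rfloor<j(\tau)$. So $\tau_{\lfloor i/\rho\rfloor}\le\tau$, which gives (M2).

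\begin{definition}
At a moment $(U,\tau,h)$, the \emph{layer} of $v\in U$ is $\min(\lambda(v),h)$. The \emph{layered chart} on $U$ has a cell $(i,I)$ for each $i\in[0,h]$ and each $D_i$-interval $I$ that contains a vertex of $U$ of layer $i$. The cell consists of all such vertices. Cells $(i,I)$ and $(i',I')$ with $i\le i'$ are adjacent if $i'\le i+1$ and the $D_i$-interval containing $I'$ is linked to $I$.
\end{definition}

A cell may contain vertices from many holes, whose zones were chosen independently of each other. The next lemma shows that this does no harm.

\begin{lemma}\label{lem:layered}
At every moment, the layered chart has complexity $2^{\bigoh(t)}$ and at most $|B|+g_0$ cells, where $g_0=N+1+R\,(18^{2L}z+N)$.
\end{lemma}
\begin{proof}
Fix a cell $(i,I)$. It is adjacent to at most $7c$ cells in each of the layers $i-1$ and $i$, and to at most $14c^2$ cells in layer $i+1$. Its surroundings include every vertex of $U\cap\Lk_{D_i}(I)$ whose layer differs from $i$ by at most one. Let $W$ be the set of the other vertices of $\Lk_{D_i}(I)$. Thus each vertex of $W$ lies outside $U$ or has a layer differing from $i$ by at least two.

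For a vertex of the cell, its neighborhood outside the surroundings is determined by its $D_i$-type and its neighborhood in $W$. The interval $I$ contains at most $2^{7c+1}$ types. It therefore suffices to show that the vertices of the cell that have a given type have $2^{\bigoh(t)}$ neighborhoods in $W$. We will use that if the layers of two vertices differ by at least two, then so do their $\lambda$-values.

Suppose first that $i<h$. Every vertex $v$ of the cell has $\lambda(v)=i$. By (M2), we may apply (Z3) to $v$, its hole and $D=D_i$. It shows that $v$ does not distinguish two vertices of $W$ that have the same $D_i$-type. Choose one vertex of $W$ from each $D_i$-type that meets $W$. We choose at most $7c\cdot2^{7c+1}$ vertices, and the neighborhood of $v$ in $W$ is determined by its neighborhood among them. The claim follows from Corollary~\ref{cor:traces}(b).

Now suppose that $i=h$. Every $w\in W\cap U$ has $\lambda(w)\le h-2$. By (M2), we may apply (Z3) to $w$, its hole and $D=D_h$. It shows that $w$ does not distinguish two vertices of the cell that have the same $D_h$-type. On $W\setminus U$, the vertices of the cell with a given type have at most $2^{7c}$ neighborhoods, by (M1) and Corollary~\ref{cor:traces}(a).

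It remains to count the cells. Layer $0$ has at most $|B|+N+1$ of them. By (Z1), the zone $Z_1$ of each hole is covered by at most $z$ intervals of $B$. So the vertices of positive layer lie in at most $18^{2L}z$ intervals of $B$. Each $D_i$ has at most $N$ cuts outside $B$, so each positive layer has at most $18^{2L}z+N$ cells.
\end{proof}

\begin{corollary}\label{cor:moments}
The pair $(U_0,Q(U_0,B))$ can be reached, by steps of size at most $2^{\bigoh(t)}(|B|+g_0)$, from the pairs $(Y,Q(\C_Y))$, where $\C_Y$ is the layered chart at the last moment of the hole $Y$.
\end{corollary}
\begin{proof}
At the first moment, the layered chart is the plain chart of $B$ on $U_0$. Each move refines the chart:
\begin{itemize}
\item If $h$ increases, then $D_{h+1}=D_h$ by (M1), and each cell is divided into at most two cells.
\item If $\tau$ increases, then the layers stay the same and each cell is divided into at most $3c$ cells.
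\item If $U$ is split, then the chart is restricted to each of at most $18$ pieces.
\end{itemize}
In each case, adjacent cells of the new chart lie in adjacent cells of the old one. By Observation~\ref{obs:chart} and Lemma~\ref{lem:layered}, each move read backwards is a step of the claimed size.
\end{proof}

\subsection{Putting Everything Together}\label{sub:together}

It remains to show that the final chart of a hole can be described by few cuts. This allows the next round to start from a plain chart, so that the layers of different rounds never interact.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We have already established (a). Fix a hole $Y$, and let $F_Y$ consist of
\begin{enumerate}
\item the cuts that pin $Y$;
\item the cuts of $K^\rho_\theta$;
\item for each $i\in[R]$, the ends of the at most $z$ intervals that form $Z_i$;
\item for each bad $j$, the cuts of $P_j$ that lie inside the $P_{j-1}$-intervals forming $Z_{(j-1)\rho+1}$.
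\end{enumerate}

\emph{The size of $F_Y$.} The first three items contribute at most $2\kappa+2^{-\rho}N+2Rz$ cuts. Let $j$ be bad, and put $a=\min(\tau_{j-1},\theta)$ and $b=\min(\tau_j,\theta)$. If $a=b$, then $j$ contributes nothing. Otherwise, $|K^0_a|\ge(j-1)N/J$ and $|K^0_{b-1}|\le jN/J$. So at time $b-1$, the at most $z$ intervals in question are divided into at most $z+N/J$ intervals. By (T1), at time $b$ they are divided into at most $c(z+N/J)$ intervals. As $N=4sL$, the choices in~\eqref{eq:params} give
\[|F_Y|\le\Bigl(2^{-\rho}+\frac{Mc}{J}\Bigr)N+(2\kappa+2Rz+Mcz)\le\frac{\eps L}{2}+\frac{\eps L}{2}.\]
This proves (b).

\emph{Returning to a plain chart.} Let $B'=B_Y^0\supseteq B\cup F_Y$, and consider the divisions $D_i$ at time $\theta$. By item~3, $\lambda$ is constant on every $B'$-interval. We claim that for every $i$, each $B'$-interval contained in $Z_i$ lies in a single $D_i$-interval. For $i=0$, this holds because $D_0=B\cup K^\rho_\theta\subseteq B'$. For $i\ge1$ and $j=\lceil i/\rho\rceil$, we have $D_i\subseteq P_j\cup K^\rho_\theta$. If $j$ is not bad, then the intervals forming $Z_i$ have no cut of $P_j$ inside them. If $j$ is bad, then all such cuts are included in item~4, because $Z_i\subseteq Z_{(j-1)\rho+1}$. This proves the claim.

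A vertex of layer $i$ lies in $Z_i$, so each cell of the plain chart of $B'$ on $Y$ lies in a cell of $\C_Y$. Now take two distinct linked $B'$-intervals that meet $Y$. One contains the mate of a corner in the other. By (Z2), their vertices in $Y$ have layers $i\le i'\le i+1$. Both intervals lie in $D_i$-intervals, and these are linked by the same corner. So the two cells of $\C_Y$ are adjacent.

Hence the plain chart refines $\C_Y$, and $Q(Y,B')$ refines $Q(\C_Y)$. By Lemma~\ref{lem:interp}, the pair $(Y,Q(\C_Y))$ can be reached from $(Y,Q(Y,B'))$ by steps of size at most $2^{\bigoh(t)}(|B'|+1)$. Together with Corollary~\ref{cor:moments}, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
We define a recursion on pairs $(U,\bB)$, where $\bB$ arises from the empty tower by updates and $B^0$ pins the cluster $U$. It starts with $V$ and the empty tower, and stops when $|U|=1$. Otherwise there are two cases.
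\begin{itemize}
\item If $\pi(U,B^0)\le M_0$, we perform a round: we apply Lemma~\ref{lem:round} to $U$ and $B^0$. For each hole $Y$, we continue with $Y$ and the tower obtained by updating $\bB$ by $F_Y$.
\item If $\pi(U,B^0)>M_0$, we perform a \emph{plain split}: we split $U$ with respect to $B^0$ and update $\bB$ by the at most $s$ cuts that pin all pieces. We continue with each piece and the updated tower.
\end{itemize}

Consider a pair $(U,\bB)$ reached after $r$ rounds and $p$ plain splits, and let $b=|B^0|$. Every round, except possibly the last, shrinks the cluster by a factor of at least $2^L$. Hence $rL\le\log n+L$.

To bound $p$, we follow the quantity $\pi(U,B^0)$ along the branch. It starts at $1$, is never negative, and does not grow when $U$ shrinks. By Lemma~\ref{lem:types}(b), all updates together raise it by at most $qb$. By~\eqref{eq:split}, every plain split, except possibly the last, lowers it by at least $M_0/2=4qs$. Therefore $4qs(p-1)\le1+qb$, and so $sp\le s+1+b/4$. Lemma~\ref{lem:update} gives $b\le2(\eps rL+sp)$, and we conclude that
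\[b\le b^*:=4\eps(\log n+L)+4s+4.\]

We now show, by induction from the leaves of the recursion, that every pair $(U,Q(U,B^0))$ can be reached from singletons by steps of size at most $2^{\bigoh(t)}(b^*+g_0)$. For a round, this is Lemma~\ref{lem:round}(c). For a plain split, let $B'$ be level $0$ of the updated tower. By Observation~\ref{obs:chart}, a single step leads from the pairs $(U',Q(U',B'))$ of the pieces to $(U,Q(U,B'))$. Lemma~\ref{lem:interp} then leads to $(U,Q(U,B^0))$.

At the root we have $Q(V,\emptyset)=\{V\}$. So $G$ has a $(d,m)$-derivation with $d=2^{\bigoh(t)}$ and $m=2^{\bigoh(t)}(b^*+g_0)$. Running the argument with $\eps$ divided by a suitable $2^{\bigoh(t)}$ gives $m\le\eps\log n+g$. All constants are given by explicit formulas with boundedly many nested exponentials, so $g$ is computable and elementary. The last sentence of the theorem follows from Observation~\ref{obs:deriv}.
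\end{proof}

\section{Establishing Theorem~\ref{thm:main}}\label{sec:algo}

Since $m$ is logarithmic in $n$, the number of states of our dynamic program has to be single-exponential in $m$. It is known that a class of bounded twin-width has $2^{\bigoh(m)}$ unlabeled graphs on $m$ vertices, with a constant depending on the class~\cite{Perm}. We need an explicit version for trigraphs, which we prove by Klazar's halving argument~\cite{Kla}. We also use that isomorphism of $m$-vertex graphs with colored vertices and edges can be tested in time $2^{\bigoh(m)}$, and even in quasipolynomial time~\cite{Babai}.

\begin{lemma}\label{lem:count}
For $d\ge1$, there are $2^{\bigoh(dm)}$ pairwise non-isomorphic trigraphs with at most $m$ vertices and twin-width at most $d$. They can be listed in time $2^{\bigoh(dm)}$.
\end{lemma}
\begin{proof}
Number the vertices of such a trigraph by $[p]$, where $p\le m$, so that all parts of a contraction sequence of width at most $d$ are intervals. This sequence also has width at most $d$ for the graph of the black edges and for the graph of all edges, and these two graphs determine the trigraph. So it suffices to count the graphs on $[p]$ that have such a sequence.

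The adjacency matrix $A$ of such a graph is determined by its first row and the values
\[\Delta(a,b)=A(a,b)-A(a+1,b)-A(a,b+1)+A(a+1,b+1)\in[-2,2].\]
The non-zero entries of $\Delta$ off the diagonal are the corners. Divide $\Delta$ into squares of side $2^i$. By Lemma~\ref{lem:density}, applied to this graph, only $\bigoh(d\lceil p/2^i\rceil)$ of the squares are non-zero. For $i=\lceil\log p\rceil,\dots,1$, record for each non-zero square which of its four quarters are non-zero. Finally, record the non-zero values. This describes $\Delta$ by $\bigoh(dp)$ bits.

We list the trigraphs in order of size. Each one on $p+1$ vertices contracts to one on $p$ vertices. A contraction that produced a given vertex of red degree at most $d$ can be undone in at most $3\cdot9^d$ ways. We try all of them, keep the results of red degree at most $d$, and discard isomorphic copies.
\end{proof}

\begin{lemma}\label{lem:dp}
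Given $G$, a rank decomposition $T$ of width at most $k$ and integers $d,m\ge1$, one can find a $(d,m)$-derivation of $G$ over $T$, or conclude that none exists, in time $2^{\bigoh((d+k)m)}\cdot n^{\bigoh(1)}$.
\end{lemma}
\begin{proof}
The \emph{signature} of a pair $(U,Q)$, with $Q$ sealed, is the isomorphism class of the trigraph $G/Q$ in which every vertex is labeled by the $U$-class containing it. Call a pair \emph{admissible} if $G/Q$ has at most $m$ vertices and twin-width at most $d$. By Observation~\ref{obs:deriv}, all pairs in a $(d,m)$-derivation of $G$ are admissible. By Lemma~\ref{lem:count}, admissibility can be tested in time $2^{\bigoh(dm)}$, and the admissible pairs of one cluster have at most $2^{\bigoh(dm)}\kappa^m$ signatures.

The signatures that a rule of Definition~\ref{def:deriv} can produce depend only on the clusters involved and on the signatures of the premises. Rule~2 contracts two vertices with the same label. In rule~3, the adjacency between a part of $Q_i$ and a part of $Q_j$, for $i\ne j$, is determined by their labels, and the $U_i$-class of a part determines its $U$-class.

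We process the clusters in order of size. For each cluster, we compute the signatures of all pairs that can be derived using admissible pairs only, and we store one derivation for each signature. Singletons are handled by rule~1. For a larger cluster, we apply rule~3 to each of its $n^{\bigoh(1)}$ partitions into at most $18$ smaller clusters and to each tuple of stored signatures. We then close the result under rule~2. Throughout, we discard pairs that are not admissible or whose signature has already been found. At the end, we check whether $(V,\{V\})$ has been derived.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a rank decomposition $T$ of width $k'\le3k+1$. For $t'=1,2,\dots$, do the following. Let $d=2^{\bigoh(t')}$ be the width given by Theorem~\ref{thm:struct} for $t'$. Put $\eps=1/(d+k')$, compute the corresponding $g$, and run Lemma~\ref{lem:dp} with $m=\lceil\eps\log n\rceil+g$. This takes time
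\[2^{\bigoh((d+k')m)}\cdot n^{\bigoh(1)}=2^{\bigoh((d+k')(g+1))}\cdot n^{\bigoh(1)},\]
where the exponent of $n$ is an absolute constant. As soon as a derivation is found, output the contraction sequence given by Observation~\ref{obs:deriv}.

By Theorem~\ref{thm:struct}, this happens for some $t'\le t$, so the output has width $2^{\bigoh(t)}$. Since $t\le2^{k+1}$, the total running time is $f(k)\cdot n^{\bigoh(1)}$ for an elementary function $f$. The statements for clique-width and treewidth follow because the rank-width exceeds neither of them by more than one.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} completes the sequence of parameterizations proposed in~\cite{BGR1} and extends it to dense graphs. The result is a classification rather than a practical method: $f$ is a tower of exponentials of constant height, and we have not optimized the degree of the polynomial.

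The most immediate question is whether the width $2^{\bigoh(t)}$ can be improved to a polynomial in $t$, or even to $\bigoh(t)$. In our proof, each interval interacts with only $\bigoh(t)$ others, and the exponential arises when intervals are split by neighborhoods. A better bound may require derivations that allow red edges to leave a cluster. We also do not know whether the term $\eps\log n$ in Theorem~\ref{thm:struct} can be removed. Finally, proper minor-closed classes are the other basic source of graphs of bounded twin-width, and it would be interesting to obtain an analogue of Theorem~\ref{thm:main} parameterized by the size of an excluded minor.

\end{document}
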